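\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ren}{\mathbb{R}^n}
\newcommand{\ifl}{\Delta_\infty^s}
\newcommand{\veps}{\varepsilon}
\newcommand{\Le}{\mathcal{L}_\veps}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Barrier Proof of the Global Harnack Principle\\ for the Infinity Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Cauchy problem for $\partial_tu=\ifl u$, where $\ifl$ is the infinity fractional Laplacian. Del Teso, Endal, Jakobsen and V\'azquez showed that the viscosity solutions produced by an approximation scheme satisfy a global Harnack principle: for nonnegative decaying data they are comparable to the one-dimensional fractional heat kernel. We give a short proof in which two radial barriers serve directly as test functions. It uses only the definition of viscosity solution and classical properties of the kernel. Since no scheme enters, the principle holds for every bounded viscosity solution. We also include a brief, independent proof of the existence theorem.
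\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the parabolic equation associated with the nonlocal tug-of-war game of Bjorland, Caffarelli and Figalli \cite{BCF}. For $s\in(1/2,1)$, the generator of the game is the infinity fractional Laplacian
\[
\ifl\phi(x):=\sup_{|y|=1}\inf_{|\tilde y|=1}\int_0^\infty\big(\phi(x+\eta y)+\phi(x-\eta\tilde y)-2\phi(x)\big)\dd\mu(\eta),
\qquad \mathrm{d}\mu(\eta):=\frac{C_s\dd\eta}{\eta^{1+2s}},
\]
where $C_s>0$ is normalized by
\begin{equation}\label{eq:symbol}
2\int_0^\infty(1-\cos\eta\xi)\dd\mu(\eta)=|\xi|^{2s}\qquad\text{for all $\xi\in\R$.}
\end{equation}
In dimension $n\ge2$ we study
\begin{equation}\label{eq:CP}
\begin{cases}
\partial_tu(x,t)=\ifl u(x,t), & x\in\ren,\ t>0,\\
u(x,0)=u_0(x), & x\in\ren.
\end{cases}
\end{equation}

The theory of \eqref{eq:CP} is due to del Teso, Endal, Jakobsen and V\'azquez \cite{DEJV}. They construct viscosity solutions as limits of a monotone scheme, and their work culminates in a global Harnack principle \cite[Theorem 2.13]{DEJV}, which traps these solutions between two multiples of the one-dimensional fractional heat kernel $P_s(|x|,t)$. Their proof combines four results: the consistency theorem of \cite{DEL}; a comparison theorem inherited from the scheme through truncation errors; the computation of $\ifl$ on monotone radial functions; and the global Harnack principle for the linear equation \cite[Theorem 8.1]{BSV}. Because the comparison passes through the scheme, the conclusion is limited to the constructed solutions.

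Here we prove the principle for all bounded viscosity solutions (Theorem \ref{thm:GHP}), without quoting any of those results. The viscosity inequalities only involve one-dimensional fractional Laplacians along lines parallel to the gradient of the test function. For a strictly decreasing radial function, each such line passes through the center, so on it one sees exactly the linear one-dimensional equation. It remains to make the barrier touch the solution. This calls for a penalization, which may turn the gradient. We therefore let the penalization act only far from the center, where the fractional Laplacians of the barrier are small in \emph{every} direction.

The complete proof occupies Sections \ref{sec:heat}--\ref{sec:GHP}. Section \ref{sec:existence} is a complement, not used in that proof. It shows that the scheme of \cite{DEJV} does produce viscosity solutions, so that nothing has to be taken from that paper on trust.

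\subsection{Related literature}

The closest work is \cite{DEJV}, and the plan of enclosing the solution between radial solutions of the one-dimensional equation is taken from there. The reduction to one dimension away from critical points already appears in \cite{BCF}. Radial barriers are also a standard tool for the local infinity Laplacian, the generator of the game in \cite{PSSW}; see \cite{JK,AJK,PV}. Penalization arguments are classical in viscosity theory \cite{CIL}. Our contribution is the direct comparison in Section \ref{sec:comparison}, together with barriers that can be estimated by hand.

Section \ref{sec:existence} follows the method of Barles and Souganidis \cite{BS}. It uses the link between monotonicity and contraction from \cite{CT}, and an elementary inequality found in \cite[Section 3]{DEL}. Among recent papers, \cite{DRR} treats dynamic programming principles, including one for $\ifl$, and \cite{F} treats the evolution driven by a different nonlocal infinity Laplacian.

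\section{Preliminaries and statement of main results}

We write $\|\cdot\|$ for the supremum norm, and $\nabla$, $D^2$ for derivatives in $x$. The space $C_{\rm b}^k$ consists of the functions with bounded continuous derivatives up to order $k$, and $BUC$ of the bounded uniformly continuous functions. Results of \cite{DEJV} are numbered as in the arXiv version.

\subsection{Viscosity solutions}

Let $\phi$ be bounded and continuous, and $C^2$ near $x$. For a unit vector $y$, put
\[
L_y\phi(x):=\int_0^\infty\big(\phi(x+\eta y)+\phi(x-\eta y)-2\phi(x)\big)\dd\mu(\eta).
\]
The integrand is $O(\min\{\eta^2,1\})$ uniformly in $y$, so $L_y\phi(x)$ is finite and continuous in $y$. A change of variables shows that, for $\chi\in C_{\rm b}^2(\ren)$,
\begin{equation}\label{eq:scaling}
\big\|L_y[\chi(\cdot/\lambda)]\big\|\le C_\chi\lambda^{-2s}\qquad\text{for all $\lambda>0$ and $|y|=1$.}
\end{equation}
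We call $y$ \emph{admissible} for $\phi$ at a point if $\nabla\phi$ is a multiple of $y$ there. Thus $y=\pm\nabla\phi/|\nabla\phi|$ if $\nabla\phi\ne0$, and every $y$ is admissible if $\nabla\phi=0$.

\begin{definition}\label{def:visc}
A function $u\in C_{\rm b}(\ren\times[0,\infty))$ is a \emph{viscosity subsolution} if the following holds. Whenever $\phi\in BUC(\ren\times[0,\infty))$ is $C^2$ near a point $(x_0,t_0)$ with $t_0>0$, and $u-\phi$ has a global maximum at that point,
\[
\partial_t\phi(x_0,t_0)\le L_y\phi(x_0,t_0)\qquad\text{for some $y$ admissible for $\phi$ at $(x_0,t_0)$.}
\]
It is a \emph{viscosity supersolution} if $-u$ is a subsolution. It is a \emph{viscosity solution} of \eqref{eq:CP} if it is both and $u(\cdot,0)=u_0$.
\end{definition}

\begin{remark}\label{rem:def}
This restates \cite[Definition 4.3]{DEJV}, which asks for $\partial_t\phi\le\ifl\phi=L_{\nabla\phi/|\nabla\phi|}\phi$ if $\nabla\phi\neq0$, and for $\partial_t\phi\le\sup_yL_y\phi$ if $\nabla\phi=0$. There are two harmless differences in the test functions.
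\begin{enumerate}[(a)]
\item In \cite{DEJV} the maximum must be strict near $(x_0,t_0)$. To arrange this, add to $\phi$ the function
\begin{equation}\label{eq:psi}
\psi_\lambda(x,t):=\theta\big((x-x_0)/\lambda\big)+\theta(t-t_0),\qquad \theta(z):=\frac{|z|^2}{1+|z|^2}.
\end{equation}
At $(x_0,t_0)$ this leaves the first derivatives unchanged, and changes $L_y\phi$ by $O(\lambda^{-2s})$ by \eqref{eq:scaling}. Letting $\lambda\to\infty$, we see that every solution in the sense of \cite{DEJV} satisfies Definition \ref{def:visc}.
\item In \cite{DEJV}, $\phi$ may jump across the boundary of a ball around $(x_0,t_0)$. Suppose $u\in BUC$ and normalize such a $\phi$ so that $\phi\ge u$, with equality at $(x_0,t_0)$. Let $0\le\zeta\le1$ be a smooth cut-off, supported in the ball and equal to $1$ near its center. Then $\zeta\phi+(1-\zeta)u$ is a test function in our sense, with the same derivatives at $(x_0,t_0)$ and no larger $L_y$. This gives the converse for $u\in BUC$.
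\end{enumerate}
\end{remark}

\subsection{Radial solutions and comparison}

Let $P_s$ be the one-dimensional fractional heat kernel (Section \ref{sec:heat}). By a \emph{profile} we mean a nonzero function $f\in C(\R)\cap L^1(\R)$ that is even and nonincreasing on $[0,\infty)$, and whose Fourier transform $\hat f$ decays faster than any power. Profiles are nonnegative and belong to $C_{\rm b}^\infty(\R)$. We will need just two: a multiple of $P_s(\cdot,1)$, and a smooth bump with compact support.

\begin{proposition}[Radial solutions]\label{prop:radial}
Let $f$ be a profile and $z\in\ren$, and put
\[
W(x,t):=\big(P_s(\cdot,t)*f\big)(|x-z|)\quad\text{for $t>0$},\qquad W(x,0):=f(|x-z|).
\]
Then $W\in C_{\rm b}^2(\ren\times[0,\infty))$, and $W\to0$ as $|x|\to\infty$ uniformly in $t$. At every point with $t>0$, $\partial_tW=L_yW$ for all $y$ admissible for $W$.
\end{proposition}

\begin{theorem}[Comparison]\label{thm:comparison}
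Let $V\in C_{\rm b}^2(\ren\times[0,\infty))$ tend to $0$ as $|x|\to\infty$, uniformly in $t$. Assume that, at every point with $t>0$, $\partial_tV\ge L_yV$ for all $y$ admissible for $V$. If $u$ is a viscosity subsolution and $u(\cdot,0)\le V(\cdot,0)$, then $u\le V$.
\end{theorem}

Applying the theorem to the pairs $(u,W)$ and $(-u,-W)$, we obtain:

\begin{corollary}\label{cor:barrier}
Let $u$ be a viscosity solution of \eqref{eq:CP} and let $W$ be as in Proposition \ref{prop:radial}. If $u_0\le W(\cdot,0)$, then $u\le W$. If $u_0\ge W(\cdot,0)$, then $u\ge W$.
\end{corollary}

\subsection{Asymptotic behavior and Harnack inequality}

Our main result is the following.

\begin{theorem}[Global Harnack principle]\label{thm:GHP}
Let $u_0\in BUC(\ren)$ be nonnegative and not identically zero, and assume that, for some $R\ge1$,
\[
u_0(x)\le(1+|x|^2)^{-\frac{1+2s}{2}}\qquad\text{for all $|x|\ge R$.}
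\]
For every $\tau>0$ there are constants $C_1,C_2,\tilde C_1,\tilde C_2>0$, depending only on $s$, $R$, $u_0$ and $\tau$, such that every viscosity solution $u$ of \eqref{eq:CP} satisfies
\begin{equation}\label{eq:GHP1}
C_1P_s(|x|,t)\le u(x,t)\le C_2P_s(|x|,t)
\end{equation}
and
\begin{equation}\label{eq:GHP2}
\tilde C_1\frac{t}{(t^{1/s}+|x|^2)^{\frac{1+2s}{2}}}\le u(x,t)\le\tilde C_2\frac{t}{(t^{1/s}+|x|^2)^{\frac{1+2s}{2}}}
\end{equation}
for all $(x,t)\in\ren\times[\tau,\infty)$. In particular, $u>0$ for $t>0$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.13]{DEJV} without the restriction to constructed solutions. We have made explicit two points that are tacit there. First, $u_0\ge0$ also inside the ball $|x|<R$; otherwise a nonpositive datum supported in that ball would violate the lower bound. Second, the constants depend on $\tau$, as they must, since $u$ is bounded while $P_s(0,t)\to\infty$ as $t\to0$.
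\end{remark}

\subsection{Existence of solutions}

The scheme of \cite{DEJV} is built on the operator
\[
\Le\phi(x):=\max_{|y|=1}I^\veps_y\phi(x)+\min_{|y|=1}I^\veps_y\phi(x),\qquad
I^\veps_y\phi(x):=\int_\veps^\infty\big(\phi(x+\eta y)-\phi(x)\big)\dd\mu(\eta).
\]
For each $\veps>0$ choose a time step $0<h\le s\veps^{2s}/C_s$, and put $S\phi:=\phi+h\Le\phi$. Define $u_\veps(\cdot,jh):=S^ju_0$ for $j=0,1,\dots$, and interpolate linearly in time. Let $\omega(\delta):=\sup_{|z|\le\delta}\|u_0(\cdot+z)-u_0\|$, and let $u_{0,\delta}$ be the standard mollification of $u_0$ at scale $\delta$.

\begin{theorem}[Existence and a priori estimates; cf.\ {\cite[Theorem 2.2]{DEJV}}]\label{thm:existence}
Let $u_0\in BUC(\ren)$. Every sequence $\veps\to0$ has a subsequence along which $u_\veps$ converges locally uniformly. Every such limit $u$ belongs to $BUC(\ren\times[0,\infty))$ and is a viscosity solution of \eqref{eq:CP}. Moreover, for all $t,t'\ge0$ and $z\in\ren$:
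\begin{enumerate}[\rm(a)]
\item $\|u(\cdot,t)\|\le\|u_0\|$.
\item $\|u(\cdot+z,t)-u(\cdot,t)\|\le\omega(|z|)$.
\item $\displaystyle\|u(\cdot,t)-u(\cdot,t')\|\le\inf_{\delta>0}\Big\{2\omega(\delta)+|t-t'|\sup_{\veps>0}\|\Le u_{0,\delta}\|\Big\}\le C_{n,s}\,\omega\big(|t-t'|^{\frac1{2s}}\big)$.
\end{enumerate}
\end{theorem}

The factor $2$ in (c) is absent from the statement in \cite{DEJV}, but it is present in the proof given there.

\section{Review of basic results on the fractional heat kernel}\label{sec:heat}

For $t>0$, $P_s(\cdot,t)$ is the function on $\R$ with Fourier transform $e^{-t|\xi|^{2s}}$. In particular, $P_s(\cdot,t)*P_s(\cdot,t')=P_s(\cdot,t+t')$. We use two classical facts.

First, by Bernstein's theorem, $e^{-t|\xi|^{2s}}$ is an average of the functions $e^{-a\xi^2}$, $a>0$. So $P_s(\cdot,t)$ is an average of centered Gaussian densities. It is therefore positive and even, has integral one, and is strictly decreasing on $[0,\infty)$.

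Second, there are constants $c_1,c_2>0$, depending only on $s$, such that for all $r\in\R$ and $t>0$,
\begin{equation}\label{eq:BG}
c_1Q(r,t)\le P_s(r,t)\le c_2Q(r,t),\qquad Q(r,t):=\frac{t}{(t^{1/s}+r^2)^{\frac{1+2s}{2}}}.
\end{equation}
See \cite{BG}, and \cite[Section 2]{BSV} for this form of the estimate.

\section{Radial solutions}\label{sec:radial}

\begin{proof}[Proof of Proposition \ref{prop:radial}]
We may take $z=0$. Then $W(x,t)=v(|x|,t)$, where
\[
v(r,t):=\frac1{2\pi}\int_\R\cos(r\xi)\,e^{-t|\xi|^{2s}}\hat f(\xi)\dd\xi
\]
is even in $r$ and equals $(P_s(\cdot,t)*f)(r)$ for $t>0$. The function $x\mapsto\cos|x|$ belongs to $C_{\rm b}^2(\ren)$, so differentiation under the integral gives $W\in C_{\rm b}^2(\ren\times[0,\infty))$. By \eqref{eq:symbol}, it also gives
\begin{equation}\label{eq:1d}
\partial_tv(r,t)=\int_0^\infty\big(v(r+\eta,t)+v(r-\eta,t)-2v(r,t)\big)\dd\mu(\eta).
\end{equation}
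The derivative $f'$ is odd, nonpositive on $(0,\infty)$, and not identically zero. Hence
\[
\partial_rv(r,t)=\int_0^\infty f'(\rho)\big(P_s(r-\rho,t)-P_s(r+\rho,t)\big)\dd\rho<0\qquad\text{for $r,t>0$.}
\]
In particular, $0\le2r\,v(r,t)\le\int_\R v(\rho,t)\dd\rho=\|f\|_{L^1}$ for $r>0$, which is the uniform decay.

Now let $y$ be admissible for $W$ at $(x,t)$, with $t>0$. If $x\ne0$, then $\nabla W$ is a nonzero multiple of $x$. So, whether or not $x=0$, we have $x=ry$ for some $r\in\R$. Then $W(x\pm\eta y,t)=v(r\pm\eta,t)$, and \eqref{eq:1d} reads $\partial_tW=L_yW$.
\end{proof}

\section{Comparison}\label{sec:comparison}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $m(\rho):=\sup\{|V(x,t)|:|x|\ge\rho,\ t\ge0\}$ for $\rho\in\R$. This function is bounded and tends to $0$ as $\rho\to\infty$. By dominated convergence,
\begin{equation}\label{eq:far}
\sup_{|x|\ge\lambda,\ t\ge0,\ |y|=1}|L_yV(x,t)|\le\int_0^\infty\min\big\{\|D^2V\|\eta^2,\,4m(\lambda-\eta)\big\}\dd\mu(\eta)\longrightarrow0\quad\text{as $\lambda\to\infty$.}
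\end{equation}

Suppose that $M:=\sup(u-V)>0$. Choose $\delta>0$ and a point $(\bar x,\bar t)$ at which $u-V-\delta t>0$. Take a smooth $\chi\ge0$ with $\chi(x)=0$ for $|x|\le1$ and $\chi(x)=M$ for $|x|\ge2$. For $\lambda>|\bar x|$, put
\[
\phi_\lambda(x,t):=V(x,t)+\min\{\delta t,M\}+\chi(x/\lambda).
\]
The function $u-\phi_\lambda$ is positive at $(\bar x,\bar t)$. It is nonpositive if $t=0$, if $\delta t\ge M$, or if $|x|\ge2\lambda$. So it has a global maximum at a point $(x_\lambda,t_\lambda)$ with $0<\delta t_\lambda<M$, and $\phi_\lambda$ is $C^2$ near that point. By Definition \ref{def:visc} and \eqref{eq:scaling}, there is a direction $y$, admissible for $\phi_\lambda$ at that point, such that
\begin{equation}\label{eq:key}
\delta-C_\chi\lambda^{-2s}\le\big(L_yV-\partial_tV\big)(x_\lambda,t_\lambda).
\end{equation}
If $|x_\lambda|\le\lambda$, then $\nabla\phi_\lambda=\nabla V$ at the point. So $y$ is admissible for $V$, and the right-hand side of \eqref{eq:key} is nonpositive. If $|x_\lambda|>\lambda$, take any $y'$ admissible for $V$. The right-hand side is then at most $L_yV-L_{y'}V$, hence at most twice the supremum in \eqref{eq:far}. In both cases \eqref{eq:key} fails for large $\lambda$, a contradiction.
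\end{proof}

\section{Global Harnack principle}\label{sec:GHP}

\begin{proof}[Proof of Theorem \ref{thm:GHP}]
By \eqref{eq:BG}, it suffices to prove \eqref{eq:GHP2}. Let $t\ge\tau$.

\smallskip
\noindent\textbf{1)} \emph{Upper bound.} With $K:=\max\{1,\|u_0\|(1+R^2)^{\frac{1+2s}{2}}\}$, we have
\[
u_0(x)\le KQ(|x|,1)\le\frac{K}{c_1}P_s(|x|,1)\qquad\text{for all $x\in\ren$.}
\]
Corollary \ref{cor:barrier}, with $f=(K/c_1)P_s(\cdot,1)$ and $z=0$, gives
\[
u(x,t)\le\frac{K}{c_1}P_s(|x|,t+1)\le\frac{Kc_2}{c_1}Q(|x|,t+1)\le\frac{Kc_2}{c_1}\Big(1+\frac1\tau\Big)Q(|x|,t).
\]

\smallskip
\noindent\textbf{2)} \emph{Lower bound.} Choose $z$ with $u_0(z)>0$. Since $u_0$ is continuous and nonnegative, there is a profile $f\in C_{\rm c}^\infty((-1,1))$ with $f(|x-z|)\le u_0(x)$ for all $x$. Put $b:=|z|+1$. Corollary \ref{cor:barrier} and the monotonicity of the kernel give
\[
u(x,t)\ge\int_{-1}^1f(\rho)\,P_s(|x-z|-\rho,t)\dd\rho\ge\|f\|_{L^1}P_s(|x|+b,t)\ge c_1\|f\|_{L^1}Q(|x|+b,t).
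\]
Since $t^{1/s}+(|x|+b)^2\le(2+2b^2\tau^{-1/s})(t^{1/s}+|x|^2)$, we conclude that
\[
u(x,t)\ge c_1\|f\|_{L^1}\big(2+2b^2\tau^{-1/s}\big)^{-\frac{1+2s}{2}}Q(|x|,t).\qedhere
\]
\end{proof}

\section{Existence of viscosity solutions}\label{sec:existence}

Let $y$ maximize $I_y^\veps\phi(x)$. Bounding the minimum in $\Le$ by the value at $-y$, we get
\begin{equation}\label{eq:line}
\Le\phi(x)\le\int_\veps^\infty\big(\phi(x+\eta y)+\phi(x-\eta y)-2\phi(x)\big)\dd\mu(\eta).
\end{equation}
This one-sided bound will take the place of a consistency theorem.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
\textbf{1)} \emph{Estimates and compactness.} The condition on $h$ says that $2h\,\mu((\veps,\infty))\le1$. So the coefficient of $\phi(x)$ in $S\phi(x)$ is nonnegative, and $S$ preserves order. It is also odd, and it commutes with translations and with adding constants. From $\phi\le\psi+\|\phi-\psi\|$ and the symmetric inequality, we deduce $\|S\phi-S\psi\|\le\|\phi-\psi\|$. Hence $S$ maps $BUC(\ren)$ to itself, and $u_\veps$ satisfies (a) and (b).

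Next take $\phi=u_{0,\delta}$. Then $\|u_0-\phi\|\le\omega(\delta)$ and $\|S^{j+1}\phi-S^j\phi\|\le\|S\phi-\phi\|=h\|\Le\phi\|$. Thus $u_\veps$ is within $\omega(\delta)$ of a function that is $\|\Le\phi\|$-Lipschitz in time. This is the first bound in (c) for $u_\veps$. The derivatives of the mollifier have mean zero, so $\|D^k\phi\|\le C\omega(\delta)\delta^{-k}$ for $k=1,2$. By \eqref{eq:line} applied to $\pm\phi$,
\[
\|\Le\phi\|\le\int_0^\infty\min\big\{\|D^2\phi\|\eta^2,\,2\|\nabla\phi\|\eta\big\}\dd\mu(\eta)\le C\omega(\delta)\delta^{-2s}.
\]
The choice $\delta=|t-t'|^{1/(2s)}$ gives the second bound in (c). The Arzel\`a--Ascoli theorem now provides convergent subsequences. Each limit $u$ satisfies (a)--(c) and $u(\cdot,0)=u_0$.

\smallskip
\noindent\textbf{2)} \emph{The limit is a viscosity solution.} Since $S$ is odd, it suffices to show that $u$ is a subsolution. Let $\phi$ and $(x_0,t_0)$ be as in Definition \ref{def:visc}. As in Remark \ref{rem:def}(a), we may replace $\phi$ by $\phi+M\psi_\lambda$ with $M:=2(\|u_0\|+\|\phi\|+1)$, and let $\lambda\to\infty$ at the end. After this replacement, $(x_0,t_0)$ is the only maximum point of $u-\phi$. Moreover, outside a fixed compact set, $u_\veps-\phi\le(u_\veps-\phi)(x_0,t_0)-1$ for all $\veps$. By locally uniform convergence, for small $\veps$ the maximum $m_\veps$ of $u_\veps-\phi$ over $\ren\times\{0,h,2h,\dots\}$ is attained at a point $(x_\veps,t_\veps)$, and these points tend to $(x_0,t_0)$.

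Put $\phi_\veps:=\phi(\cdot,t_\veps-h)$. Since $u_\veps(\cdot,t_\veps-h)\le\phi_\veps+m_\veps$ and $S$ preserves order,
\[
\phi(x_\veps,t_\veps)+m_\veps=u_\veps(x_\veps,t_\veps)\le S\phi_\veps(x_\veps)+m_\veps,
\quad\text{that is,}\quad
\frac{\phi(x_\veps,t_\veps)-\phi(x_\veps,t_\veps-h)}{h}\le\Le\phi_\veps(x_\veps).
\]
Let $y_\veps$ maximize $I_e^\veps\phi_\veps(x_\veps)$ over $|e|=1$, and pass to a subsequence with $y_\veps\to y$. By \eqref{eq:line} and dominated convergence, with majorant $C\min\{\eta^2,1\}$, we get $\partial_t\phi(x_0,t_0)\le L_y\phi(x_0,t_0)$.

It remains to check that $y$ is admissible. Let $p_\veps:=\nabla\phi_\veps(x_\veps)$, which tends to $p:=\nabla\phi(x_0,t_0)$. For a small fixed $\sigma>0$, Taylor's formula on $(\veps,\sigma)$ gives, uniformly in $|e|=1$ and in small $\veps$,
\[
I_e^\veps\phi_\veps(x_\veps)=k_\veps\,p_\veps\cdot e+O(1),\qquad k_\veps:=\int_\veps^\sigma\eta\dd\mu(\eta).
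\]
Here $k_\veps\to\infty$ because $s>1/2$. The maximality of $y_\veps$ forces $p_\veps\cdot y_\veps\ge|p_\veps|-O(1/k_\veps)$. In the limit $p\cdot y\ge|p|$, so $p=|p|y$.
\end{proof}

\section{Extensions and open problems}

$\bullet$ The two halves of Theorem \ref{thm:GHP} are independent. The upper bound holds for all viscosity subsolutions. The lower bound holds for all viscosity supersolutions and needs no decay of $u_0$.

\smallskip\noindent
$\bullet$ If $u_0(x)=f(|x-z|)$ for a profile $f$, then Corollary \ref{cor:barrier} shows that $W$ is the only viscosity solution of \eqref{eq:CP}. Uniqueness for general data is not addressed here.

\smallskip\noindent
$\bullet$ Theorem \ref{thm:comparison} is not a restatement of \cite[Theorem 2.6]{DEJV}, which we neither use nor reprove. It applies to all viscosity subsolutions, but it asks more of $V$: decay at infinity, and the inequality in every direction at critical points. The proof in \cite{DEJV} needs the consistency error of $\Le$ to be small uniformly in $x$. This is delicate near critical points, since the bound in \cite{DEL} depends on $|\nabla\phi(x)|^{-1}$. No such uniformity is needed above.

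\end{document}
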